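\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Long reciprocal sums of Neumann eigenvalues]{The disk minimizes all sufficiently long reciprocal sums of Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is an absolute constant $n_0$ such that, for every $n\ge n_0$, the disk uniquely minimizes the sum of the reciprocals of the first $n$ nonzero Neumann eigenvalues among simply connected planar Lipschitz domains of given area. In every higher dimension the corresponding statement fails for infinitely many $n$. It becomes true, for every $n$ and every Lipschitz domain, when the reciprocals are raised to a sufficiently large power.
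\end{abstract}

\maketitle

\section{Introduction}

All domains in this paper are bounded and connected and have Lipschitz boundary. For such a domain $\Omega\subset\R^m$, let
\[
        0=\mu_0(\Omega)<\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots
\]
be the spectrum of the Neumann Laplacian, and put
\[
        S_n(\Omega)=\sum_{k=1}^n\frac1{\mu_k(\Omega)}.
\]

Szeg\H{o} \cite{Sze54} and Weinberger \cite{Wei56} showed that the ball minimizes $S_1$ at fixed volume, and Szeg\H{o}'s method also handles $S_2$ on simply connected planar domains. Ashbaugh and Benguria \cite{AB93} conjectured that the ball in $\R^m$ minimizes $S_m$. This was recently proved by He, Li and Tang \cite{HLT26}; stability estimates and extensions to space forms followed in \cite{LW26,YZ26}.

These results concern only the first eigenspace of the ball. For other membrane problems the disk is extremal for reciprocal sums of every length. This holds for Dirichlet eigenvalues at fixed conformal radius, by P\'olya and Schiffer \cite{PS54}, and for Steklov eigenvalues at fixed perimeter, by Hersch, Payne and Schiffer \cite{HPS75}. The expected Neumann statement, which to our knowledge goes back to Dittmar's work, is the following.

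\begin{conjecture}\label{conj:all}
Let $\Omega\subset\R^2$ be simply connected, and let $D$ be a disk of the same area. Then $S_n(\Omega)\ge S_n(D)$ for every $n\ge1$.
\end{conjecture}

Conformal estimates for such sums, and for the series $\sum\mu_k^{-2}$, were obtained by Dittmar \cite{Dit02,Dit05}. Laugesen and Morpurgo \cite{LM98} developed the P\'olya--Schiffer method for convex spectral functionals, and Morpurgo \cite{Mor96} proved a sharp inequality for the regularized infinite sum on the sphere. For Riesz means with a large spectral parameter, optimizers among convex domains are known to converge to a ball \cite{FL25}. We are not aware of any $n\ge3$ for which Conjecture~\ref{conj:all} has been established.

We prove it for all but finitely many $n$, with a threshold that does not depend on the domain. Let $r_\Omega$ be the maximal conformal radius of $\Omega$, that is, the supremum of $|f'(0)|$ over conformal maps $f$ of the unit disk onto $\Omega$. Recall that $\pi r_\Omega^2\le|\Omega|$.

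\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $\Omega\subset\R^2$ be a simply connected domain, and let $D$ be a disk with $|D|=|\Omega|$. Then, for every $n\ge n_0$,
\[
        \sum_{k=1}^n\frac1{\mu_k(\Omega)}
        \ge\sum_{k=1}^n\frac1{\mu_k(D)}
        +\frac15\left(\frac{|\Omega|}{\pi}-r_\Omega^2\right).
\]
The two sums are equal if and only if $\Omega$ is a disk.
\end{theorem}

Thus the optimal domains do not merely approach the disk: they are eventually equal to it. The proof also shows that the minimum is
\begin{equation}\label{eq:minimum}
        S_n(D)=\frac{|D|}{4\pi}\left(\log n+2\gamma+\frac32+o(1)\right),
\end{equation}
where $\gamma$ is Euler's constant. Summing P\'olya's conjectured bounds $\mu_k\le4\pi k/|\Omega|$ would give only $\log n+\gamma+o(1)$ inside the parentheses. We do not compute $n_0$, and Conjecture~\ref{conj:all} is left open for $3\le n<n_0$.

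Our second result shows that this phenomenon is specific to the plane, and gives a substitute valid in every dimension.

\begin{theorem}\label{thm:higher}
Let $B$ be a ball in $\R^m$, where $m\ge2$.
\begin{enumerate}
\item[(i)] If $m\ge3$ and $0<s<m/2$, in particular if $s=1$, then for infinitely many $n$ there is an ellipsoid $E$ with $|E|=|B|$ and
\[
        \sum_{k=1}^n\mu_k(E)^{-s}<\sum_{k=1}^n\mu_k(B)^{-s}.
\]
\item[(ii)] There is $s_0(m)$ such that, for every $s\ge s_0(m)$, every $n\ge1$ and every domain $\Omega\subset\R^m$ with $|\Omega|=|B|$,
\[
        \sum_{k=1}^n\mu_k(\Omega)^{-s}\ge\sum_{k=1}^n\mu_k(B)^{-s},
\]
with equality only for balls.
\end{enumerate}
\end{theorem}

\subsection{Proof strategy}
Following Szeg\H{o} and P\'olya--Schiffer, we transplant the eigenfunctions of the disk by a conformal map. Their stiffness matrix is unchanged, and the trace of their mass matrix increases. The difficulty is that the transplanted functions do not have zero mean. Subtracting the means decreases the trace, and a M\"obius normalization removes only two of them. For concentrated conformal factors, the gain and the loss are both logarithmically large.

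We use the M\"obius normalization to control all the means simultaneously. It makes $1$ and $z$ orthogonal for the pulled-back area measure, so Bessel's inequality bounds two consecutive moments at the cost of one. This halves the logarithmic loss, much as a centering condition improves the constant in Aubin's inequality \cite{Aub79}. The logarithms then cancel exactly, and Saint-Venant's inequality leaves a positive margin.

A further loss arises from mass within one wavelength of the boundary. To compensate for it we work with
\[
        \Psi_\lambda(\Omega)=\sum_{k\ge1}\left(\frac1{\mu_k(\Omega)}-\frac1\lambda\right)_+ ,
\]
for which the dimension of the trial space is free. Unless $\Omega$ is very close to a disk, we enlarge that space by harmonic polynomials of high degree.

\subsection{Organization of the paper}
Section~\ref{sec:tools} bounds the means of the trial functions, and Section~\ref{sec:disk} computes their masses. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:higher} in Section~\ref{sec:higher}. Section~\ref{sec:open} lists the remaining questions.

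\section{Conformal tools for reciprocal sums}\label{sec:tools}

We begin with Hersch's variational principle \cite{Her61}, in the trace form given in \cite[Lemma~2.1]{HLT26}.

\begin{lemma}\label{lem:ritz}
Let $P_1,\dots,P_n\in H^1(\Omega)$ be linearly independent real functions with zero mean. Set $M_{ij}=\int_\Omega P_iP_j$ and $K_{ij}=\int_\Omega\nabla P_i\cdot\nabla P_j$. Then $S_n(\Omega)\ge\tr(K^{-1}M)$.
\end{lemma}

Until the end of Section~\ref{sec:main}, $\Omega$ is a simply connected planar domain of area $\pi$. Let $\D$ be the unit disk, let $d\sigma=dx/\pi$ on $\D$, and put $\E(w)=\int_\D|\nabla w|^2\,d\sigma$. For a conformal map $f$ of $\D$ onto $\Omega$, set
\[
        g=f',\qquad d\nu=|g|^2\,d\sigma,\qquad \nu_l=\int_\D z^l\,d\nu .
\]
Then $\nu$ is a probability measure. The Szeg\H{o}--Hersch centering lemma \cite{Sze54,Her70} states that such a measure can be moved by an automorphism of $\D$ so that its barycenter is the origin. We therefore choose $f$ so that
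\begin{equation}\label{eq:center}
        \nu_1=0.
\end{equation}
Expand $g$ in the standard orthonormal basis of the Bergman space:
\[
        g=\sum_{j\ge0}c_j\sqrt{j+1}\,z^j,\qquad p_j=|c_j|^2,\qquad
        q=\sum_{j\ge1}p_j=1-|f'(0)|^2 .
\]
Note that $q\ge1-r_\Omega^2$, and that $q=0$ forces $\Omega$ to be a disk. For every bounded radial function $h$,
\begin{equation}\label{eq:radial}
        \int h\,d\nu=\sum_{j\ge0}p_j\int h\,\phi_j\,d\sigma,
        \qquad \phi_j(z)=(j+1)|z|^{2j}.
\end{equation}

Let $P_1,\dots,P_n\in C^1(\overline\D)$ be real and orthonormal for $\E$. Apply Lemma~\ref{lem:ritz} to the functions $P_i\circ f^{-1}$ with their means subtracted. Since the Dirichlet integral is conformally invariant and $\Psi_\lambda\ge S_n-n/\lambda$, we obtain
\begin{equation}\label{eq:transplant}
        \Psi_\lambda(\Omega)\ge
        \sum_{i=1}^n\int P_i^2\,d\nu-\sum_{i=1}^n\left(\int P_i\,d\nu\right)^2-\frac n\lambda .
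\end{equation}

The estimates below involve three sequences, indexed by $j\ge0$:
\[
        d_j=\frac12\sum_{l=2}^{j+1}\frac1l,\qquad
        e_j=\frac{j}{4(j+2)},\qquad
        b_j(N)=\sum_{\substack{2\le l\le N\\ l\text{ even}}}\left(\frac1l-\frac1{j+1}\right)_+ .
\]
Write $b_j=b_j(\infty)$. We have $d_1-b_1=1/4$ and
\[
        b_{j+1}-b_j=\frac{\lfloor(j+1)/2\rfloor}{(j+1)(j+2)}\le\frac1{2(j+2)}=d_{j+1}-d_j .
\]
Consequently,
\begin{equation}\label{eq:margin}
        d_j-b_j(N)\ge\frac14\qquad\text{for all }j\ge1\text{ and all }N.
\end{equation}

\begin{proposition}\label{prop:means}
Suppose, in addition, that each $P_i$ has zero $\sigma$-mean and that its boundary values form a trigonometric polynomial of degree at most $N$. Then
\[
        \sum_{i=1}^n\left(\int P_i\,d\nu\right)^2
        \le\sum_{j\ge1}p_je_j+\sum_{l=2}^N\frac{|\nu_l|^2}{l}.
\]
\end{proposition}

\begin{proof}
Denote the left-hand side by $X$, and let $w=\sum_i(\int P_i\,d\nu)P_i$. Then
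\[
        X=\E(w)=\int w\,d(\nu-\sigma).
\]
Write $w=w_0+w_1$, where $w_1$ is a harmonic polynomial of degree at most $N$ and $w_0$ vanishes on $\partial\D$. Thus $\E(w)=\E(w_0)+\E(w_1)$. The functions $l^{-1/2}\re z^l$ and $l^{-1/2}\im z^l$, $l\ge1$, are orthonormal for $\E$ and have zero $\sigma$-mean. By \eqref{eq:center},
\[
        \left(\int w_1\,d(\nu-\sigma)\right)^2\le\E(w_1)\sum_{l=2}^N\frac{|\nu_l|^2}l .
\]

Let $v\in H_0^1(\Omega)$ solve $-\Delta v=1$, and put $U=v\circ f$ and $U_0=(1-|z|^2)/4$. Saint-Venant's inequality $\int_\Omega v\le|\Omega|^2/(8\pi)$, proved in \cite{Pol48}, gives $\E(U)\le1/8=\E(U_0)$. Hence, by \eqref{eq:radial},
\begin{align*}
        \E(U-U_0)&=\E(U)+\E(U_0)-2\int U_0\,d\nu\\
        &\le\frac14-\sum_{j\ge0}\frac{p_j}{2(j+2)}=\sum_{j\ge1}p_je_j .
\end{align*}
Moreover $\int w_0\,d(\nu-\sigma)=\int\nabla w_0\cdot\nabla(U-U_0)\,d\sigma$. The Cauchy--Schwarz inequality now yields
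\[
        X^2\le\bigl(\E(w_0)+\E(w_1)\bigr)
        \left(\sum_{j\ge1}p_je_j+\sum_{l=2}^N\frac{|\nu_l|^2}l\right).
\]
The first factor equals $X$, and the claim follows.
\end{proof}

We need two bounds for the moments. The second one is useful when $q$ is small.

\begin{lemma}\label{lem:moments}
For every $N\ge2$,
\begin{align}
        \sum_{l=2}^N\frac{|\nu_l|^2}l&\le\sum_{j\ge1}p_j\,b_j(N),\label{eq:far}\\
        \sum_{l=2}^N\frac{|\nu_l|^2}l&\le\sum_{j\ge1}p_j\bigl(b_j(2)+q\log N\bigr).\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}
Let $T$ be multiplication by $z$ on the Bergman space. In the standard basis, $T^l$ is the shift $j\mapsto j+l$ with weight $\sqrt{(j+1)/(j+l+1)}$. Therefore
\[
        \|T^lg\|^2\le\frac1{l+1}+q,\qquad
        \|T^{*l}g\|^2=\sum_jp_j\left(1-\frac l{j+1}\right)_+ .
\]
By \eqref{eq:center}, the vectors $g$ and $Tg$ are orthogonal, and their norms are at most one. Since $\nu_l=\langle g,T^{*l}g\rangle$ and $\nu_{l+1}=\langle Tg,T^{*l}g\rangle$, Bessel's inequality gives
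\[
        |\nu_l|^2+|\nu_{l+1}|^2\le\|T^{*l}g\|^2 .
\]
Dividing by $l$ and summing over even $l\in[2,N]$ proves \eqref{eq:far}.

Next, $\nu_l=\langle T^lg,g\rangle$, and $T^lg$ contains only monomials of degree at least $l$. Thus
\[
        |\nu_l|^2\le\left(\frac1{l+1}+q\right)\sum_{j\ge l}p_j .
\]
This implies \eqref{eq:near}, because $\sum_{l=2}^j\frac1{l(l+1)}=b_j(2)$ for $j\ge1$ and $\sum_{l=2}^N1/l\le\log N$.
\end{proof}

\section{The trial functions of the disk}\label{sec:disk}

Let $\kappa_k=\mu_k(\D)$, and let $u_k$ be the corresponding real eigenfunctions, separated in polar coordinates and orthonormal in $L^2(\sigma)$. The function
\[
        h_\lambda=\sum_{0<\kappa_k\le\lambda}\frac{u_k^2}{\kappa_k}
\]
is radial. In view of \eqref{eq:radial}, we need its integral against $\phi_j$, with an error that is uniform in $j$. We obtain it from the heat kernel
\[
        Q_t(z,w)=\sum_{k\ge0}e^{-t\kappa_k}u_k(z)u_k(w).
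\]
Put $\Gamma_t(z)=(4t)^{-1}e^{-|z|^2/4t}$. The next lemma is the classical method of images; we include a proof to record the uniformity.

\begin{lemma}\label{lem:heat}
Let $0<t\le1$. The difference $Q_t(z,w)-\Gamma_t(z-w)$ is uniformly bounded when $w$ ranges over a compact subset of $\D$. Moreover, uniformly for $0<|w|<1$,
\begin{equation}\label{eq:images}
        Q_t(w,w)=\frac{1+e^{-y^2/t}}{4t}+O(t^{-1/2}),\qquad y=-\log|w|.
\end{equation}
\end{lemma}

\begin{proof}
We use the standard bound $0\le Q_t(z,w)\le Ct^{-1}e^{-c|z-w|^2/t}$; see \cite[Theorem~3.2.9]{Dav89}. If $W_t$ solves the heat equation in $\D$ with the same initial value as $Q_t(\cdot,w)$, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
        W_t(z)-Q_t(z,w)=\frac1\pi\int_0^t\!\int_{\partial\D}Q_{t-r}(z,\zeta)\,\partial_nW_r(\zeta)\,|d\zeta|\,dr .
\end{equation}
For $W_t=\Gamma_t(\cdot-w)$ and $w$ in a compact set, $\partial_nW_t$ is bounded. This proves the first assertion, and also \eqref{eq:images} for $|w|\le1/2$.

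Now let $w=1-d$ with $0<d<1/2$, and take $W_t=\Gamma_t(\cdot-w)+\Gamma_t(\cdot-w^*)$ with $w^*=1+d$. For $\zeta=e^{i\theta}$, $|\theta|\le\pi$, and $\rho=1-\cos\theta$, we have
\[
        |\zeta-(1\mp d)|^2=d^2+2(1\mp d)\rho,\qquad
        (\zeta-(1\mp d))\cdot\zeta=\pm d+(1\mp d)\rho .
\]
It follows that
\[
        |\partial_nW_t(\zeta)|\le\frac C{t^2}\left(\rho+\frac{d^2\rho}t\right)e^{-(d^2+\rho)/4t}\le\frac Ct\,e^{-c\theta^2/t}.
\]
At $z=w$, the right-hand side of \eqref{eq:duhamel} is therefore bounded by
\[
        C\int_0^t\frac{\min\{\sqrt r,\sqrt{t-r}\}}{r(t-r)}\,dr\le Ct^{-1/2}.
\]
Finally, $W_t(w)=(1+e^{-d^2/t})/(4t)$, and $e^{-d^2/t}-e^{-y^2/t}=O(\sqrt t)$ because $d\le y\le d+d^2$.
\end{proof}

\begin{proposition}\label{prop:mass}
As $\lambda\to\infty$, uniformly in $j\ge0$,
\[
        \int h_\lambda\phi_j\,d\sigma
        =\frac14\log\frac\lambda4+\frac38+\frac\gamma2
        +d_j+e_j-\frac12\arsinh\frac{j+1}{\sqrt\lambda}+o(1).
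\]
\end{proposition}

\begin{proof}
Put $a=j+1$, $v_{jk}=\int u_k^2\phi_j\,d\sigma$ and $\Theta_j(t)=\sum_{k\ge1}v_{jk}e^{-t\kappa_k}$. Under $\phi_j\,d\sigma$, the variable $y=-\log|z|$ has density $2ae^{-2ay}$. Integrate \eqref{eq:images} and substitute $t\mu=2ay+y^2/t$. Uniformly in $j$, for $0<t\le1$,
\begin{equation}\label{eq:theta}
        \Theta_j(t)=\frac1{4t}+\int_0^\infty e^{-t\mu}\beta_j(\mu)\,d\mu+O(t^{-1/2}),
        \qquad \beta_j(\mu)=\frac a{4\sqrt{a^2+\mu}}.
\end{equation}
With $\psi(x)=(\mathbf 1_{\{x\le1\}}-e^{-x})/x$, we have the identity
\begin{equation}\label{eq:split}
        \int h_\lambda\phi_j\,d\sigma
        =\int_{1/\lambda}^\infty\Theta_j(t)\,dt
        +\frac1\lambda\sum_{k\ge1}v_{jk}\,\psi(\kappa_k/\lambda).
\end{equation}

Consider the first term. The Neumann Green function of the disk is
\[
        \int_0^\infty\bigl(Q_t(z,w)-1\bigr)dt
        =-\frac12\log\bigl(|z-w|\,|1-z\bar w|\bigr)+\frac{|z|^2+|w|^2}4-\frac38 .
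\]
Also $\int_0^1\Gamma_t(z)\,dt=-\frac12\log(|z|/2)-\frac\gamma4+o(1)$ as $z\to0$. Subtract, and let $z\to w$ using the first assertion of Lemma~\ref{lem:heat}. This gives
\[
        \int_0^\infty\!\left(Q_t(w,w)-1-\frac{\mathbf 1_{\{t\le1\}}}{4t}\right)dt
        =h(w)-\frac38-\frac{\log2}2+\frac\gamma4,
\]
where $h(w)=\frac12|w|^2-\frac12\log(1-|w|^2)$. A direct computation shows that $\int h\phi_j\,d\sigma=\frac34+d_j+e_j$. We integrate the last display against $\phi_j$, which is justified by \eqref{eq:images}, and remove the interval $0<t<1/\lambda$ by means of \eqref{eq:theta}. The result is
\begin{equation}\label{eq:first}
\begin{aligned}
        \int_{1/\lambda}^\infty\Theta_j(t)\,dt
        ={}&\frac14\log\frac\lambda4+\frac38+\frac\gamma4+d_j+e_j\\
        &-\int_0^\infty\frac{1-e^{-x}}x\,\beta_j(\lambda x)\,dx+O(\lambda^{-1/2}),
\end{aligned}
\end{equation}
uniformly in $j$.

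For the second term of \eqref{eq:split}, we claim that, uniformly in $j$,
\begin{equation}\label{eq:second}
        \frac1\lambda\sum_{k\ge1}v_{jk}\,\psi(\kappa_k/\lambda)
        =\int_0^\infty\psi(x)\left(\frac14+\beta_j(\lambda x)\right)dx+o(1).
\end{equation}
It suffices to prove this along sequences of pairs $(\lambda,j)$ for which $\lambda\to\infty$ and $a/\sqrt\lambda$ converges in $[0,\infty]$. Then $\frac14+\beta_j(\lambda x)$ converges boundedly to a function $\omega(x)$ on $(0,\infty)$. By \eqref{eq:theta}, the Laplace transforms of the positive measures
\[
        \eta=\frac1\lambda\sum_{k\ge1}v_{jk}\,\delta_{\kappa_k/\lambda}
\]
converge on $(0,\infty)$ to that of $\omega\,dx$. By the continuity theorem for Laplace transforms, the finite measures $e^{-x}\eta$ converge weakly to $e^{-x}\omega\,dx$. The function $e^x\psi(x)$ is bounded on $[0,\infty)$ and continuous except at $x=1$. This proves \eqref{eq:second}.

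It remains to add \eqref{eq:first} and \eqref{eq:second}, and to use
\[
        \int_0^\infty\psi(x)\,dx=\gamma,\qquad
        \int_1^\infty\frac{\beta_j(\lambda x)}x\,dx=\frac12\arsinh\frac a{\sqrt\lambda}.\qedhere
\]
\end{proof}

Formula \eqref{eq:minimum} follows from the case $j=0$ and Weyl's law $\kappa_n\sim4n$.

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may assume that $|\Omega|=\pi$ and $D=\D$. We first show that there is an absolute constant $\lambda_0$ such that
\begin{equation}\label{eq:goal}
        \Psi_\lambda(\Omega)\ge\Psi_\lambda(\D)+\frac q5\qquad(\lambda\ge\lambda_0).
\end{equation}
In this proof, the constants $C$ are absolute, and $o(1)$ tends to zero as $\lambda\to\infty$, uniformly in $j$ and $\Omega$.

\medskip
\noindent\textbf{Step 1. The trial space.}
Let $L=\lfloor\sqrt\lambda\rfloor$, and let $N\ge L$ be an integer. An eigenfunction of angular frequency $l$ has eigenvalue at least $l^2$. Hence those with $\kappa_k\le\lambda$ have angular frequency at most $L$, and the functions
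\[
        \frac{u_k}{\sqrt{\kappa_k}}\quad(0<\kappa_k\le\lambda),\qquad
        \frac{\re z^l}{\sqrt l},\ \ \frac{\im z^l}{\sqrt l}\quad(L<l\le N)
\]
are orthonormal for $\E$. They satisfy the hypotheses of Proposition~\ref{prop:means}. By \eqref{eq:transplant},
\begin{align*}
        \Psi_\lambda(\Omega)-\Psi_\lambda(\D)\ge{}&
        \int h_\lambda\,d(\nu-\sigma)+\sum_{l=L+1}^N\frac1l\int|z|^{2l}\,d\nu\\
        &-\sum_{j\ge1}p_je_j-\sum_{l=2}^N\frac{|\nu_l|^2}l-\frac{2(N-L)}\lambda .
\end{align*}
Write $a=j+1$ and $x=a/\sqrt\lambda$. We insert \eqref{eq:radial} and Proposition~\ref{prop:mass}, and use $\arsinh x\le\log(1+2x)$. The index $j=0$ contributes exactly zero to the first integral, so the total error is $o(1)\,q$. The terms $e_j$ cancel, and we arrive at
\begin{equation}\label{eq:master}
\begin{aligned}
        \Psi_\lambda(\Omega)-\Psi_\lambda(\D)\ge{}&
        \sum_{j\ge1}p_j\left[d_j-\frac12\log(1+2x)+\sum_{l=L+1}^N\frac a{l(l+a)}\right]\\
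        &-\sum_{l=2}^N\frac{|\nu_l|^2}l-\frac{2(N-L)}\lambda-o(1)\,q .
\end{aligned}
\end{equation}
We shall use \eqref{eq:margin} for small $j$, and the elementary bounds
\begin{equation}\label{eq:logs}
        d_j\ge\frac12\log a-C,\qquad b_j(N)\le\frac12\log\min\{a,N\}+C
\end{equation}
for large $j$.

\medskip
\noindent\textbf{Step 2. Domains close to the disk.}
Suppose that $q\le\lambda^{-1/8}$, and take $N=L$. Then $q\log N=o(1)$, so \eqref{eq:master} and \eqref{eq:near} give
\[
        \Psi_\lambda(\Omega)-\Psi_\lambda(\D)\ge
        \sum_{j\ge1}p_j\left[d_j-b_j(2)-\frac12\log(1+2x)\right]-o(1)\,q .
\]
If $a\le\lambda^{1/4}$, then $x=o(1)$, and the bracket is at least $\frac14-o(1)$ by \eqref{eq:margin}. If $a>\lambda^{1/4}$, then, since $b_j(2)\le\frac12$, the bracket is at least
\[
        \frac12\log\frac a{1+2x}-C\ge\frac18\log\lambda-C .
\]
Thus the right-hand side is at least $(\frac14-o(1))q$.

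\medskip
\noindent\textbf{Step 3. All other domains.}
Suppose that $q>\lambda^{-1/8}$, and take $N=\lfloor\lambda^{3/4}\rfloor$. The cost of the additional trial functions is
\[
        \frac{2(N-L)}\lambda\le2\lambda^{-1/4}=o(1)\,q .
\]
Put $y=a\lambda^{-3/4}$. Comparison with an integral gives
\[
        \sum_{l=L+1}^N\frac a{l(l+a)}
        \ge\log\frac{1+a/(L+1)}{1+a/(N+1)}
        \ge\log\frac{1+x}{1+y}-o(1).
\]
By \eqref{eq:master} and \eqref{eq:far},
\[
        \Psi_\lambda(\Omega)-\Psi_\lambda(\D)\ge
        \sum_{j\ge1}p_j\left[d_j-b_j(N)+\log\frac{1+x}{(1+y)\sqrt{1+2x}}\right]-o(1)\,q .
\]
If $a\le\lambda^{5/8}$, then $y=o(1)$. Since $1+x\ge\sqrt{1+2x}$, the bracket is at least $\frac14-o(1)$ by \eqref{eq:margin}. If $\lambda^{5/8}<a\le\lambda^{3/4}$, then by \eqref{eq:logs} it is at least
\[
        \frac12\log x-C\ge\frac1{16}\log\lambda-C .
\]
If $a>\lambda^{3/4}$, it is at least
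\[
        \frac12\log y+\frac12\log x-\log y-C=\frac18\log\lambda-C .
\]
Again the right-hand side is at least $(\frac14-o(1))q$. Together with Step~2, this proves \eqref{eq:goal}.

\medskip
\noindent\textbf{Step 4. Partial sums and equality.}
Since $S_n(\D)=o(n)$, we can choose $n_0$ so that $n/\lambda_0\ge S_n(\D)+1$ for all $n\ge n_0$. Fix such an $n$, and put $\lambda=\mu_n(\Omega)$. If $\lambda<\lambda_0$, then $S_n(\Omega)\ge n/\lambda_0\ge S_n(\D)+1$. Otherwise \eqref{eq:goal} gives
\[
        S_n(\Omega)=\Psi_\lambda(\Omega)+\frac n\lambda
        \ge\Psi_\lambda(\D)+\frac n\lambda+\frac q5
        \ge S_n(\D)+\frac q5 .
\]
In both cases $S_n(\Omega)\ge S_n(\D)+q/5$, and $q\ge1-r_\Omega^2$. If the two sums are equal, then $q=0$, so $f$ is affine and $\Omega$ is a disk. The converse is clear.
\end{proof}

\section{Higher dimensions and other powers}\label{sec:higher}

In this section $B$ is the unit ball in $\R^m$ and $\kappa_k=\mu_k(B)$. We call $n\ge0$ a \emph{gap index} if $\kappa_n<\kappa_{n+1}$.

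The reason for part (i) of Theorem~\ref{thm:higher} is that, when $m\ge3$, stretching the ball moves a positive proportion of its eigenvalues to first order.

\begin{proof}[Proof of Theorem~\ref{thm:higher}\textup{(i)}]
Let $A=\operatorname{diag}(1,0,\dots,0)-I/m$ and $E_\varepsilon=e^{\varepsilon A}B$. Then $|E_\varepsilon|=|B|$, and the spectrum of $E_\varepsilon$ is that of the form
\[
        \mathfrak a_\varepsilon(u)=\int_Be^{-2\varepsilon A}\nabla u\cdot\nabla\bar u\,dx,\qquad u\in H^1(B),
\]
in $L^2(B)$. Put $x_k(\varepsilon)=\mu_k(E_\varepsilon)^{-s}$ and $X_n(\varepsilon)=\sum_{k=1}^n(x_k(\varepsilon)-x_k(0))$. Suppose, for a contradiction, that there is $n_1$ such that $X_n(\varepsilon)\ge0$ for all $n\ge n_1$ and all real $\varepsilon$.

\medskip
\noindent\textbf{Step 1. Splitting of the eigenvalues.}
Let $\dot\mu_k$ be the right derivative of $\mu_k(E_\varepsilon)$ at $\varepsilon=0$. By analytic perturbation theory \cite[Chapter~VII]{Kat76}, on each eigenspace these numbers are the eigenvalues of the form $\dot{\mathfrak a}(u)=-2\int_BA\nabla u\cdot\nabla u$.

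Let $u=R(r)Y(\theta)$ be a normalized eigenfunction with eigenvalue $\kappa>0$, where $Y$ is a real normalized spherical harmonic of degree $\ell$. Put $\Lambda=\ell(\ell+m-2)$ and $V=\theta_1^2-1/m$. Rellich's identity for the vector fields $x$ and $Ax$ gives
\[
        R(1)^2(\Lambda-\kappa)=-2\kappa,\qquad
        \dot{\mathfrak a}(u)=R(1)^2\int_{\Sph^{m-1}}\bigl(|\nabla Y|^2-\kappa Y^2\bigr)V .
\]
Since $-\Delta V=2mV$ on the sphere, $\int|\nabla Y|^2V=(\Lambda-m)\int Y^2V$. Hence
\[
        \frac{|\dot{\mathfrak a}(u)|}\kappa
        =2\,\frac{\kappa-\Lambda+m}{\kappa-\Lambda}\left|\int Y^2V\right|
        \ge2\left|\int Y^2V\right| .
\]

Use the basis of spherical harmonics obtained by separating $\theta_1$ from the other variables. Each $Y$ then has a degree $i\in\{0,\dots,\ell\}$ on $\Sph^{m-2}$, and
\[
        \Lambda=\int|\nabla Y|^2\ge i(i+m-3)\int\frac{Y^2}{1-\theta_1^2}
        \ge i^2\left(1+\int\theta_1^2Y^2\right).
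\]
There are therefore $\rho\in(0,1)$ and $\ell_0$ such that $\int\theta_1^2Y^2\le1/(2m)$ whenever $\ell\ge\ell_0$ and $i\ge(1-\rho)\ell$. For these harmonics $|\dot{\mathfrak a}(u)|\ge\kappa/m$. They form at least a fraction $\rho$ of the basis in degree $\ell$, since for $m\ge3$ the multiplicities on $\Sph^{m-2}$ are nondecreasing in $i$. The degrees $\ell<\ell_0$ account for only $O(t^{-1/2})$ eigenvalues below $2/t$. The sum of the squared eigenvalues of a symmetric matrix dominates the sum of its squared diagonal entries. Weyl's law now gives, for small $t>0$,
\begin{equation}\label{eq:splitting}
        \sum_{1\le t\kappa_k\le2}(\dot\mu_k/\kappa_k)^2\ge c\,t^{-m/2}.
\end{equation}

\medskip
\noindent\textbf{Step 2. A smoothed trace.}
Let $F(x)=\int_0^x\exp(-t\xi^{-1/s})\,d\xi$ and $Z_t(\varepsilon)=\sum_{k\ge1}F(x_k(\varepsilon))$. The function $F$ is convex, and differentiation in $\mu$ shows that
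\[
        F(\mu^{-s})=\frac1{\Gamma(s)}\int_t^\infty e^{-r\mu}\,\frac{(r-t)^s}r\,dr .
\]
Let $H$ be the matrix of $\mathfrak a_\varepsilon$ on the span of the first $N$ nonconstant eigenfunctions of $B$. For $\varepsilon$ in a fixed complex disk about zero, $\re\mathfrak a_\varepsilon\ge\frac12\mathfrak a_0$. Schur triangularization and Jensen's inequality give
\[
        |\tr e^{-rH}|\le\tr e^{-r(H+H^*)/2}\le\sum_{k\ge1}e^{-r\kappa_k/2}\le Cr^{-m/2}\qquad(r>0).
\]
Since $s<m/2$, the corresponding Ritz approximations of $t^{m/2-s}Z_t$ are holomorphic in that disk and bounded independently of $N$ and $t$. They converge for real $\varepsilon$ as $N\to\infty$. By Vitali's theorem, $t^{m/2-s}Z_t$ extends holomorphically with the same bound.

For real $\varepsilon$, Weyl's law and dominated convergence show that $t^{m/2-s}Z_t(\varepsilon)$ has a limit as $t\to0$ that depends on $E_\varepsilon$ only through its volume. A second application of Vitali's theorem yields
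\begin{equation}\label{eq:flat}
        Z_t''(0)=o(t^{s-m/2}).
\end{equation}

\medskip
\noindent\textbf{Step 3. The contradiction.}
Put $w_k=F'(x_k(0))=e^{-t\kappa_k}$, and let
\[
        R_k(\varepsilon)=F(x_k(\varepsilon))-F(x_k(0))-w_k\bigl(x_k(\varepsilon)-x_k(0)\bigr)\ge0 .
\]
Summation by parts gives
\[
        Z_t(\varepsilon)-Z_t(0)=\sum_{n\ge1}(w_n-w_{n+1})X_n(\varepsilon)+\sum_{k\ge1}R_k(\varepsilon).
\]
Only gap indices contribute to the first sum. For such an index, $X_n$ is smooth near zero, and $X_n'(0)=0$ by rotational symmetry and $\tr A=0$. By our assumption, the first sum is thus at least $-C\varepsilon^2$ for small $|\varepsilon|$, with $C$ independent of $t$. In particular $Z_t'(0)=0$. Fatou's lemma and \eqref{eq:splitting} give
\[
        Z_t''(0)\ge st\sum_{k\ge1}\kappa_k^{1-s}e^{-t\kappa_k}(\dot\mu_k/\kappa_k)^2-2C
        \ge c\,t^{s-m/2}-2C .
\]
This contradicts \eqref{eq:flat}.
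\end{proof}

For part (ii) we compare the deficit in the first eigenspace with the possible loss in the others. Quantitative forms of Weinberger's argument appear in \cite{BP12,LW26}. The observation that sums over whole eigenspaces vary only to second order is used for Dirichlet eigenvalues in \cite{BLNP}.

\begin{proof}[Proof of Theorem~\ref{thm:higher}\textup{(ii)}]
Extend every eigenfunction of $B$ by setting $u(x)=u(x/|x|)$ for $|x|>1$. The first eigenspace is then spanned by the functions $G(|x|)x_i/|x|$. By \cite{Wei56}, we may translate $\Omega$ so that these have zero mean on $\Omega$. Put
\[
        \alpha=|\Omega\triangle B|,\qquad
        \delta=\int_{\Omega\triangle B}\min\{1,|1-|x||\}\,dx,\qquad
        \Delta_n=S_n(\Omega)-S_n(B).
\]
A shell of width $r\le1$ about $\partial B$ has volume $O(r)$, so $\alpha^2\le C\delta$. All constants in this proof depend only on $m$. If $\delta=0$, then $\Omega=B$, since $\Omega$ is Lipschitz. We assume that $\delta>0$.

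\medskip
\noindent\textbf{Step 1. The first eigenspace.}
Let $M$ and $K$ be the mass and stiffness matrices of the $m$ functions above. In \cite[Section~4]{HLT26} it is shown that there are constants $a,b,d>0$ and a symmetric matrix $Z$, with $\tr Z=0$ and $\|Z\|\le\alpha$, such that
\[
        M\succeq aI+bZ,\qquad K=T-R,\qquad T=\kappa_1aI-dZ,\qquad R\succeq0 .
\]
Moreover, $\tr(T^{-1}M)\ge m/\kappa_1$ by \cite[Corollary~2.3]{HLT26}, and the formula for $R$ in that paper gives
\[
        \tr R\ge(m-1)\int_{\Omega\triangle B}\left|\frac{G(|x|)^2}{|x|^2}-G(1)^2\right|dx\ge c\delta .
\]
The last inequality holds because $G(r)/r$ is nonincreasing and has nonzero derivative at $r=1$.

Fix $\delta_0>0$ so small that $T^{-1}MT^{-1}\succeq cI$ whenever $\delta\le\delta_0$. Since $K^{-1}\succeq T^{-1}+T^{-1}RT^{-1}$, Lemma~\ref{lem:ritz} then gives $\Delta_m\ge c\delta$. If instead $\delta>\delta_0$, then
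\[
        \mu_1(\Omega)\le\frac{\tr K}{\tr M}\le\kappa_1-c\delta_0 .
\]
In that case $\mu_1(\Omega)^{-s}>\sum_{k\ge1}\kappa_k^{-s}$ for all $s$ beyond a dimensional constant, and we are done. So we may assume that $\delta\le\delta_0$.

\medskip
\noindent\textbf{Step 2. The other eigenspaces.}
We claim that $\Delta_n\ge-Cn^p\delta$ for every gap index $n$. Here $p$ is a dimensional exponent that may increase from line to line. Let $u_1,\dots,u_n$ be orthonormal eigenfunctions of $B$. Their $C^2(\overline B)$ norms are $O(n^p)$, by elliptic regularity. Let $M$ and $K$ now be the mass and stiffness matrices on $\Omega$ of their extensions, with the means subtracted. These means are $O(n^p\alpha)$, and $M$ and $K$ differ from $I$ and $\operatorname{diag}(\kappa_k)$ by $O(n^p\alpha)$. If $n^p\alpha$ is below a small constant, expansion of $K^{-1}$ gives
\[
        \tr(K^{-1}M)=S_n(B)+\int(\mathbf 1_\Omega-\mathbf 1_B)\,\Phi_n\,dx+O(n^p\alpha^2),
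\]
where
\[
        \Phi_n=\sum_{k=1}^n\left(\frac{u_k^2}{\kappa_k}-\frac{|\nabla u_k|^2}{\kappa_k^2}\right).
\]
The function $\Phi_n$ is radial, and it is continuous across $\partial B$ by the Neumann condition. Its supremum norm and Lipschitz constant are $O(n^p)$. Since $|\Omega|=|B|$, we may subtract its value on $\partial B$, so the integral is $O(n^p\delta)$. This proves the claim in this case. If $n^p\alpha$ is not below that constant, the claim follows from $\Delta_n\ge-n/\kappa_1$ and $\alpha^2\le C\delta$.

\medskip
\noindent\textbf{Step 3. Summation.}
Between consecutive gap indices, $\Delta_n$ is concave in $n$. By Weyl's law, the first gap index after $n\ge1$ is at most $Cn$. Hence $\Delta_i\ge c\delta$ for $1\le i\le m$, and $\Delta_i\ge-Ci^p\delta$ for all $i$. Given $n$, put $w_k=(\kappa_1/\kappa_k)^{s-1}$ for $k\le n$ and $w_k=0$ for $k>n$. For $s>1$, convexity and summation by parts give
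\begin{align*}
        \frac{\kappa_1^{s-1}}s\sum_{k=1}^n\bigl(\mu_k(\Omega)^{-s}-\kappa_k^{-s}\bigr)
        &\ge\sum_{i\ge1}(w_i-w_{i+1})\Delta_i\\
        &\ge\delta\Bigl(c(1-w_{m+1})-C\sum_{i>m}i^pw_i\Bigr).
\end{align*}
Since $\kappa_{m+1}>\kappa_1$ and $\kappa_i\ge c\,i^{2/m}$, the last expression is positive for all sufficiently large $s$, uniformly in $n$.
\end{proof}

\section{Open problems and further directions}\label{sec:open}

Theorem~\ref{thm:main} reduces Conjecture~\ref{conj:all} to finitely many values of $n$. The estimates of Section~\ref{sec:tools} hold at every energy, so an explicit remainder in Proposition~\ref{prop:mass} would make $n_0$ explicit. Reaching $n=3$ will probably require better trial spaces for elongated domains.

We also do not know whether simple connectivity can be dropped from Theorem~\ref{thm:main}, as it can for $n\le2$ by \cite{HLT26}. Our proof uses it through the Bergman expansion of $f'$ and the conformal invariance of the torsion problem.

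Finally, for $m\ge3$, Theorem~\ref{thm:higher} shows that the infimum of the admissible exponents $s_0(m)$ is finite and at least $m/2$. Its exact value remains to be determined.

\end{document}
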